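\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[in]{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\pAss}{p\widetilde{\mathcal{A}ss}{}^n_0}

\begin{document}

\title[Non-Koszulness via the Leibniz rule]{Non-Koszulness of mock partially associative operads\\ via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
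We give a short proof of the theorem of Dotsenko, Markl and Remm that the operad of mock partially associative $n$-ary algebras is not Koszul. The required cycle in the cobar construction comes from the Leibniz rule and the pigeonhole principle, and the argument extends to fields of odd characteristic. We also show, by a short induction and without a computer, that the inverse of the series $t-t^n+t^{2n-1}$ has no negative coefficients for any $n\ge 8$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Summary of results}

The Koszul duality of Ginzburg and Kapranov \cite{GiKa} proposes an explicit resolution for each quadratic operad, namely the cobar construction of its dual cooperad. An operad is Koszul when this is indeed a resolution. Failure of Koszulness is usually detected numerically, by finding a coefficient of the wrong sign in the inverse of a Poincar\'e series. When there is no such coefficient, one may have to look for homology directly.

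A basic example is the operad $\pAss$ of \emph{mock partially associative $n$-ary algebras}, where $n\ge2$. It has one generator $\mu$, of arity $n$ and degree $0$, and one relation
\begin{equation}\label{eq:rel}
\sum_{i=1}^n\mu\circ_i\mu=0 .
\end{equation}
The Poincar\'e series of its dual cooperad is $t-t^n+t^{2n-1}$. Markl and Remm \cite{MaRe1,MaRe2} found that the inverse of this series has a negative coefficient when $n\le7$, so that $\pAss$ is not Koszul in this range, and they conjectured that it is never Koszul.

Dotsenko, Markl and Remm \cite{DMR} proved the conjecture in characteristic zero; theirs is the only earlier proof for all $n$ that we know of. They sort the edges of planar trees into regular and singular ones, and weight each tree according to its number of regular edges. The weighted sum of all trees of a certain size has a multiple of the right comb with $n+1$ vertices as its boundary. They build a cycle from this identity, and show that it does not bound by exhibiting a tree in it that occurs in no boundary. They also prove that for $n=8$ the inverse series has no negative coefficients. For this they use Zeilberger's algorithm, Poincar\'e's theorem on difference equations and further computer checks, and they point to an alternative saddle point approach of Speyer \cite{Speyer}.

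We give simpler proofs of both theorems. For non-Koszulness (Theorem~\ref{th:main}), we keep the last step of \cite{DMR}, the use of a tree that occurs in no boundary, but obtain a cycle with no combinatorics of trees. Let $D$ be the operator that grafts $\mu$ onto a leaf in all possible ways, that is, right multiplication by $\mu$ for Gerstenhaber's pre-Lie product \cite{Ge}. The relation \eqref{eq:rel} reads $D^2(\id)=0$. It implies $D^{n+1}\mu=0$ for two different reasons. First, already $D\mu=0$. Second, the Leibniz rule distributes $n+1$ copies of $D$ among the $n$ inputs of $\mu$, and some input receives at least two. The difference between these two reasons is the cycle we need. The same pigeonhole observation was used by Burgunder, Delcroix-Oger and Manchon \cite{BDM} for another purpose, to show that operads are not free as pre-Lie algebras.

With one small change our proof works in every odd characteristic (Proposition~\ref{prop:p}). This answers the question, raised in \cite{DMR}, of whether the assumption of characteristic zero can be relaxed.

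For positivity (Theorem~\ref{th:pos}), we start from Lagrange inversion as in \cite{DMR}, and then use the classical recurrence for Gegenbauer polynomials. A single inequality then handles all $n\ge8$.

\subsection*{Plan of the paper}

Section~\ref{sec:background} fixes notation and states the standard facts that we use. Section~\ref{sec:main} contains the proof of non-Koszulness, and Section~\ref{sec:pos} the proof of positivity.

\section{Koszulness and the positivity test}\label{sec:background}

Our conventions are those of \cite[Ch.~7]{LoVa}. Operads are nonsymmetric, $s$ denotes suspension, and the ground field has characteristic zero unless we say otherwise. The free operad $\calT(\calX)$ is spanned by planar rooted trees with vertices labelled by $\calX$. We write $\id$ for the unit and $a(b_1,\dots,b_r)$ for the full composition.

\subsection{The dual cooperad and its cobar construction}

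Let $\calP$ be the quadratic operad with a finite-dimensional collection of generators $\calX$ and with relations $\calR$. Its \emph{Koszul dual cooperad} $\calP^{\ac}$ has cogenerators $s\calX$ and corelations $s^2\calR$. Equivalently, the linear dual of $\calP^{\ac}$ is the quadratic operad generated by $(s\calX)^*$ whose relations form the annihilator of $s^2\calR$. All these objects are graded by \emph{weight}, the number of generators involved.

The \emph{cobar construction} $\Omega(\calP^{\ac})$ is a dg operad, freely generated by the desuspension of the part of $\calP^{\ac}$ of positive weight. Its generators of weights $1$ and $2$ are $\calX$ and $s\calR$. The differential vanishes on $\calX$ and, up to an overall sign, sends $sr\in s\calR$ to $r\in\calT(\calX)$.

\begin{definition}
The operad $\calP$ is \emph{Koszul} if the canonical projection $\Omega(\calP^{\ac})\to\calP$ is a quasi-isomorphism.
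\end{definition}

This is equivalent to acyclicity of the Koszul complex \cite[Sec.~7.4]{LoVa}, which is the definition used in \cite{DMR}.

\subsection{Poincar\'e series}

The \emph{Poincar\'e series} of a graded collection $\mathcal{Y}$ is $g_{\mathcal{Y}}(t)=\sum_r\chi(\mathcal{Y}(r))t^r$, where $\chi$ is the Euler characteristic. For a Koszul operad $\calP$, the series $g_{\calP}$ and $g_{\calP^{\ac}}$ are inverse to each other under composition \cite{GiKa,MaRe1}. So if $\calP$ is concentrated in degree $0$ and the inverse of $g_{\calP^{\ac}}$ has a negative coefficient, then $\calP$ is not Koszul. We call this the \emph{positivity test}. It serves only as motivation for Section~\ref{sec:pos}.

\section{The cobar construction has homology in degree one}\label{sec:main}

Throughout this section, $n\ge2$ and $\calP=\pAss$.

\begin{theorem}[\cite{DMR}]\label{th:main}
For every $n\ge2$, the operad $\pAss$ fails to be Koszul.
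\end{theorem}

Since $\calP$ is concentrated in degree $0$, it is enough to find a cycle of degree $1$ in $\Omega(\calP^{\ac})$ that is not a boundary. The following description of this complex is due to Markl and Remm \cite{MaRe1}, and is also the starting point of \cite{DMR}. We include a proof for completeness.

\begin{lemma}\label{lm:cobar}
Over any field of characteristic different from $2$, the cooperad $\calP^{\ac}$ vanishes in weights $\ge3$. Hence $\calF:=\Omega(\calP^{\ac})$ is the free operad on $\mu$ and one more generator $\xi$, of arity $2n-1$ and degree~$1$, with
\[
\pa\mu=0,\qquad \pa\xi=\sum_{i=1}^n\mu\circ_i\mu .
\]
\end{lemma}

\begin{proof}
The linear dual of $\calP^{\ac}$ is generated by an $n$-ary operation $\nu$ of odd degree, with the relations that all $\nu\circ_i\nu$ are equal. Call their common value $\omega$. For $i\le j\le i+n-1$ we have
\[
\omega\circ_j\nu=(\nu\circ_i\nu)\circ_j\nu=\nu\circ_i(\nu\circ_{j-i+1}\nu)=\nu\circ_i\omega .
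\]
Taking $i=1$ and $i=n$ shows that the elements $\omega\circ_j\nu$, $1\le j\le 2n-1$, all coincide. As $\nu$ is odd,
\[
\omega\circ_{n+1}\nu=(\nu\circ_1\nu)\circ_{n+1}\nu=-(\nu\circ_2\nu)\circ_1\nu=-\omega\circ_1\nu ,
\]
so they are all zero. They span the component of weight $3$, so this component and all higher ones vanish.
\end{proof}

Define a linear operator $D$ on $\calF$ by
\[
Da=\sum_{i=1}^r a\circ_i\mu\qquad\text{for } a\in\calF(r).
\]
It commutes with $\pa$, because $\pa\mu=0$. Since $D\,\id=\mu$ and $D\mu=\pa\xi$, we get
\begin{equation}\label{eq:bound}
D^k\id=\pa(D^{k-2}\xi)\qquad\text{for all } k\ge2 .
\end{equation}
Each leaf of a composite $a(b_1,\dots,b_r)$ is a leaf of exactly one $b_i$, so $D$ obeys the Leibniz rule
\[
D\big(a(b_1,\dots,b_r)\big)=\sum_{i=1}^r a(b_1,\dots,Db_i,\dots,b_r).
\]
There are no signs, since $\mu$ has degree $0$. Applying this rule $m$ times to $a=a(\id,\dots,\id)$ gives
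\begin{equation}\label{eq:Leibniz}
D^ma=\sum_{k_1+\dots+k_r=m}\frac{m!}{k_1!\cdots k_r!}\;a(D^{k_1}\id,\dots,D^{k_r}\id).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Expand $\pa(D^n\xi)=D^{n+1}\mu$ by \eqref{eq:Leibniz}. In each term $k_1+\dots+k_n=n+1$, so we can choose an index $i$ with $k_i\ge2$. By \eqref{eq:bound},
\[
\mu(D^{k_1}\id,\dots,D^{k_n}\id)=\pa\big(\mu(D^{k_1}\id,\dots,D^{k_i-2}\xi,\dots,D^{k_n}\id)\big),
\]
because $\mu$ and the remaining arguments are cycles of degree $0$. Summing, we find $D^{n+1}\mu=\pa\eta$, where $\eta$ is a linear combination of trees of degree $1$ whose root vertex is labelled by $\mu$. Thus
\[
z=D^n\xi-\eta
\]
is a cycle of degree $1$.

Now consider the tree
\[
W=\xi(\underbrace{\mu,\dots,\mu}_{n},\underbrace{\id,\dots,\id}_{n-1}).
\]
It does not occur in $\eta$, as its root is labelled by $\xi$. Since $D^k\id$ consists of trees with $k$ vertices, $W$ occurs in just one term of the expansion \eqref{eq:Leibniz} of $D^n\xi$, the one with $k_1=\dots=k_n=1$. So its coefficient in $z$ is $n!\ne0$.

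The differential acts on a tree by replacing a vertex $\xi$ with two adjacent vertices $\mu$. Hence every tree that occurs in a boundary has two adjacent vertices $\mu$. The tree $W$ has no such pair, so $z$ is not a boundary.
\end{proof}

\begin{example}
For $n=2$ the cycle is
\[
z=D^2\xi-\mu(D\xi,\id)-3\mu(\xi,\mu)-3\mu(\mu,\xi)-\mu(\id,D\xi),
\]
and it contains $W=\xi(\mu,\mu,\id)$ with coefficient $2$.
\end{example}

The proof used the characteristic only through Lemma~\ref{lm:cobar} and the inequality $n!\ne0$. When $n!=0$, one simply applies $D$ fewer times.

\begin{proposition}\label{prop:p}
Theorem~\ref{th:main} also holds over every field of characteristic $p>2$.
\end{proposition}

\begin{proof}
Put $m=\min(n,p-1)$ and expand $\pa(D^m\xi)=D^{m+1}\mu$ by \eqref{eq:Leibniz}. Terms with all $k_i\le1$ do not exist if $m=n$, and have coefficient $p!=0$ if $m=p-1$. So, as before, $D^{m+1}\mu=\pa\eta$ for a combination $\eta$ of trees with root $\mu$. The cycle $D^m\xi-\eta$ contains the tree $\xi(\mu,\dots,\mu,\id,\dots,\id)$, with $m$ copies of $\mu$, with coefficient $m!\ne0$. This tree occurs in no boundary.
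\end{proof}

Characteristic $2$ has to be excluded: there the case $n=2$ is the associative operad, which is Koszul.

\begin{remark}
The proof in \cite{DMR} passes through the fact that the right comb with $n+1$ vertices vanishes in $\calP$ in characteristic zero. We did not need this, but it follows by the same method. For $a\in\calP(r)$ put $a\cdot b=a\circ_rb$ and $Ea=\sum_{i<r}a\circ_i\mu$. The product is associative, the comb is the power $\mu^{n+1}$, and $E$ is a derivation. The relation \eqref{eq:rel} says $E\mu=-\mu^2$, so $E^n\mu=(-1)^nn!\,\mu^{n+1}$. On the other hand, $E^n\mu$ is a combination of the elements $\mu(D^{k_1}\id,\dots,D^{k_{n-1}}\id,\id)$ with $k_1+\dots+k_{n-1}=n$. Each of these vanishes in $\calP$, because some $k_i\ge2$.
\end{remark}

\section{The positivity test is inconclusive for all $n\ge8$}\label{sec:pos}

By Lemma~\ref{lm:cobar}, the dual cooperad of $\pAss$ has Poincar\'e series $t-t^n+t^{2n-1}$. To invert it we use the following classical formula, in which $[t^N]$ extracts the coefficient of $t^N$.

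\begin{proposition}[Lagrange inversion, {\cite[Sec.~5.4]{Stan}}]
If $f(t)=t+\cdots$ is a formal power series and $g$ is its compositional inverse, then for all $N\ge1$
\[
[t^N]\,g(t)=\frac1N\,[u^{N-1}]\left(\frac{u}{f(u)}\right)^N .
\]
\end{proposition}

The case $n=8$ of the next statement is the second theorem of \cite{DMR}. The range $n\ge8$ is the one suggested by the computations in \cite{MaRe2}, and it cannot be enlarged \cite{MaRe1}.

\begin{theorem}\label{th:pos}
For $n\ge8$, the compositional inverse of $t-t^n+t^{2n-1}$ equals $\sum_{k\ge0}a_kt^{(n-1)k+1}$ with all $a_k>0$.
\end{theorem}

\begin{proof}
By Lagrange inversion, the coefficient of $t^N$ in the inverse series vanishes unless $N=(n-1)k+1$ for some $k\ge0$. Fix such $k$ and $N$. Then that coefficient is $a_k=c_k/N$, where
\[
C(v)=\sum_{j\ge0}c_jv^j=(1-v+v^2)^{-N}.
\]
Comparing the coefficients of $v^{j-1}$ in $(1-v+v^2)C'(v)=N(1-2v)C(v)$ gives
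\begin{equation}\label{eq:rec}
jc_j=(N+j-1)c_{j-1}-(2N+j-2)c_{j-2}\qquad(j\ge1),
\end{equation}
with $c_0=1$ and $c_{-1}=0$.

We show by induction that $c_j>0$ and $c_j\ge3c_{j-1}$ for $0\le j\le k$. This is clear for $j=0$. For $1\le j\le k$ we have $N-1=(n-1)k\ge7j$, so \eqref{eq:rec} and the induction hypothesis yield
\[
jc_j\ \ge\ \Big(N+j-1-\frac{2N+j-2}{3}\Big)c_{j-1}\ =\ \frac{N-1+2j}{3}\,c_{j-1}\ \ge\ 3j\,c_{j-1}\ >\ 0 .
\]
In particular $c_k>0$.
\end{proof}

\begin{remark}
The number $c_j$ is the value at $1/2$ of the Gegenbauer polynomial $C_j^{(N)}$, and \eqref{eq:rec} is the usual recurrence for these polynomials \cite[Sec.~4.7]{Sz}. Using such a recurrence to control signs and zeros is a standard technique; see for instance \cite{IsLi}. An induction on ratios also appears in \cite{DMR}, for an auxiliary solution of the recurrence satisfied by the $a_k$ themselves, whose coefficients are polynomials of degree $20$. The simplification here comes from keeping the exponent $N$ fixed while $j$ varies.
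\end{remark}

\begin{thebibliography}{99}

\bibitem{BDM}
E.~Burgunder, B.~Delcroix-Oger and D.~Manchon, \emph{An operad is never free as a pre-Lie algebra}, arXiv:1702.01949.

\bibitem{DMR}
V.~Dotsenko, M.~Markl and E.~Remm, \emph{Non-Koszulness of operads and positivity of Poincar\'e series}, Doc. Math. \textbf{25} (2020), 309--328; arXiv:1604.08580.

\bibitem{Ge}
M.~Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem{GiKa}
V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{IsLi}
M.~E.~H.~Ismail and X.~Li, \emph{Bound on the extreme zeros of orthogonal polynomials}, Proc. Amer. Math. Soc. \textbf{115} (1992), 131--140.

\bibitem{LoVa}
J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss., vol.~346, Springer, 2012.

\bibitem{MaRe1}
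M.~Markl and E.~Remm, \emph{(Non-)Koszulness of operads for $n$-ary algebras, galgalim and other curiosities}, J. Homotopy Relat. Struct. \textbf{10} (2015), 939--969; arXiv:0907.1505.

\bibitem{MaRe2}
M.~Markl and E.~Remm, \emph{Operads for $n$-ary algebras -- calculations and conjectures}, Arch. Math. (Brno) \textbf{47} (2011), 377--387; arXiv:1103.3956.

\bibitem{Speyer}
D.~Speyer, MathOverflow answer on the inverse of the series $t-t^8+t^{15}$, as cited in \cite{DMR}.

\bibitem{Stan}
R.~P.~Stanley, \emph{Enumerative combinatorics}, vol.~2, Cambridge University Press, 1999.

\bibitem{Sz}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ., vol.~23, 1975.

\end{thebibliography}

\end{document}
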